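\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,cite}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}

\begin{document}

\title[A short proof of threshold scattering]{A short proof of threshold scattering \\ for the 2d radial cubic-quintic NLS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J. Murphy proved that radial $H^1$ solutions of the two-dimensional cubic-quintic nonlinear Schr\"odinger equation scatter when their mass equals that of the cubic ground state. We give a short, direct proof, which treats all smaller masses at the same time. For radial data the Duhamel term has finite variance, so the virial identity applies to it without truncation. From this we deduce that a free wave carries off all of the energy, and hence some of the mass. The remainder is governed by the cubic equation strictly below its threshold.
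\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%
\section{Introduction}\label{S:intro}

This note concerns the long-time behavior of radial solutions to the cubic-quintic nonlinear Schr\"odinger equation (NLS) in the plane,
\begin{equation}\label{nls}
\begin{cases} (i\partial_t + \Delta) u = F(u):=-|u|^2u + |u|^4 u, \quad (t,x)\in\R\times\R^2, \\
u(0) = u_0\in H^1_{\text{rad}}(\R^2).
\end{cases}
\end{equation}
The flow preserves the \emph{mass} and the \emph{energy},
\[
M(u) = \int |u|^2\,dx,\qquad E(u) = \int \tfrac12|\nabla u|^2 - \tfrac14|u|^4 + \tfrac16 |u|^6\,dx.
\]

Let $Q$ be the positive radial $H^1$ solution of $\Delta Q+Q^3=Q$. Its mass is the scattering threshold for the cubic NLS
\begin{equation}\label{cubic}
(i\partial_t+\Delta)z=-|z|^2z,
\end{equation}
as was shown by Killip, Tao, and Visan \cite{KTV} for radial data and by Dodson \cite{Dodson} in general. For \eqref{nls}, Cheng \cite{Cheng} proved scattering when $M(u_0)<M(Q)$, while Carles and Sparber \cite{CarlesSparber} found solitary waves at every mass above $M(Q)$. The endpoint $M(u_0)=M(Q)$ was treated in \cite{CarlesSparber} when $xu_0\in L^2$, by Murphy \cite{Murphy} for radial $H^1$ data, and in a recent preprint of Yang, Zhang, and Liu \cite{YZL} for general $H^1$ data.

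Both \cite{Murphy} and \cite{YZL} argue by contradiction. A profile decomposition and Cheng's theorem show that a non-scattering solution is compact in $L^2$ modulo symmetries. The main task is then to control its kinetic energy at large radii, about which $L^2$ compactness says nothing. In \cite{Murphy} this is done with a bound on the scale function, a reduced Duhamel formula, the incoming/outgoing decomposition, and a frequency decay estimate. The argument in \cite{YZL} uses the classification of threshold solutions to \eqref{cubic}, interaction Morawetz estimates, and propagation estimates on moving half-spaces.

We give a proof of Murphy's theorem that needs none of these steps. His result is the case of equality in \eqref{mass} below.

\begin{theorem}[Threshold scattering]\label{T}
Suppose that $u_0\in H^1_{\text{rad}}(\R^2)$ and
\begin{equation}\label{mass}
M(u_0)\leq M(Q).
\end{equation}
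Then \eqref{nls} has a global solution $u$, with
\begin{equation}\label{stb}
\|u\|_{L_t^\infty H_x^1(\R\times\R^2)}+\|u\|_{L_{t,x}^4(\R\times\R^2)}<\infty.
\end{equation}
Moreover, for some $u_\pm\in H^1(\R^2)$ we have
\[
\lim_{t\to\pm\infty}\|u(t)-e^{it\Delta}u_\pm\|_{H^1}=0.
\]
\end{theorem}

We exploit \eqref{mass} through Weinstein's sharp Gagliardo--Nirenberg inequality \cite{Weinstein},
\begin{equation}\label{GN}
\|h\|_{L^4}^4 \leq 2\tfrac{M(h)}{M(Q)}\|\nabla h\|_{L^2}^2\qtq{for}h\in H^1(\R^2).
\end{equation}
In particular, \eqref{mass} implies
\begin{equation}\label{positive}
E(u)\geq\tfrac16\|u_0\|_{L^6}^6.
\end{equation}

The only deep result that we quote is the radial sub-threshold theorem for the cubic equation (Theorem~\ref{T:cubic}). Its proof uses concentration-compactness, and \cite{Murphy, YZL} also depend on it, in the stronger form of \cite{Dodson}. We assume no scattering result for \eqref{nls}, and nothing about the dynamics of \eqref{cubic} at mass $M(Q)$. The proof has three steps.

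\emph{Virial estimate for the Duhamel term.} By the radial Sobolev embedding, $xF(u)$ is bounded in $L^2$. Thus $w=u-e^{it\Delta}u_0$ has finite variance even if $u$ does not. In Section~\ref{S:virial} we apply the virial identity to $w$ and find times $t_n\to\infty$ at which $\|(x+2it_n\nabla)w(t_n)\|_{L^2}=o(t_n)$.

\emph{Radiation of kinetic energy.} In Section~\ref{S:radiation} we test the equation against the free evolution of $w(t_n)$. This shows that a weak limit $\psi$ of $e^{-it_n\Delta}u(t_n)$ is a strong limit in $\dot H^1$. A nonzero solution has positive energy by \eqref{positive}, so that $\psi\neq0$.

\emph{Conclusion.} The remainder $u(t_n)-e^{it_n\Delta}\psi$ now has vanishing gradient, and its mass stays away from $M(Q)$. In Section~\ref{S:conclusion} we evolve it by \eqref{cubic} and check that the result stays close to $u$ in $L^4_{t,x}$ on $[t_n,\infty)$.

Several of these ideas have antecedents. The first step is a variant of the pseudoconformal estimate of Ginibre and Velo \cite{GinibreVelo}, which was combined with \eqref{GN} in \cite{CarlesSparber}. Pseudoconformal estimates for the nonlinear part of a solution appear, for defocusing equations, in \cite{DodsonBesov, ShenWu}. Our time weights are those of the propagation estimates of Graf \cite{Graf} and the Morawetz estimate of Nakanishi \cite{Nakanishi}. The extraction of radiation as a weak limit follows Tao \cite{Tao}, and the passage from weak to strong convergence by testing against the solution itself is in the spirit of Tsutsumi and Yajima \cite{TsutsumiYajima}. Approximation by \eqref{cubic} at low frequencies is used in \cite{Cheng, Murphy}.

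Radial symmetry is essential to the first two steps, and we do not recover the non-radial theorem of \cite{YZL}.

%%%%%%%%%%%%%%%%
\section{Notation and preliminaries}\label{S:notation}

Constants implicit in $\lesssim$ and $\mathcal{O}(\cdot)$ may depend on $u_0$, but never on time or on the index $n$. We abbreviate $\|\cdot\|_p=\|\cdot\|_{L^p(\R^2)}$ and set $\langle f,g\rangle=\int\bar f g\,dx$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. A space-time norm over $I\times\R^2$ is labeled by the interval $I$ alone.

Let $\Sigma=\{f\in H^1: xf\in L^2\}$. The operator $J(t)=x+2it\nabla$ satisfies
\begin{equation}\label{J}
J(t)=e^{it\Delta}xe^{-it\Delta}=2it\,e^{i|x|^2/4t}\,\nabla\, e^{-i|x|^2/4t}.
\end{equation}
By the first identity, $e^{it\Delta}$ is a strongly continuous group on $\Sigma$.

\subsection{Basic estimates}
We need the standard Strichartz estimates (see \cite{Cazenave}): for $t_0\in I$,
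\[
\|e^{it\Delta}f\|_{L_{t,x}^4(\R)}\lesssim\|f\|_2,\qquad
\Bigl\|\int_{t_0}^te^{i(t-s)\Delta}G(s)\,ds\Bigr\|_{L_t^\infty L_x^2\cap L_{t,x}^4(I)}\lesssim\|G\|_{L_{t,x}^{4/3}(I)}.
\]
Quintic terms are estimated like cubic ones. Indeed, H\"older's inequality and the Gagliardo--Nirenberg inequality $\|f\|_8^2\lesssim\|f\|_4\|\nabla f\|_2$ give
\begin{equation}\label{quintic}
\||f|^4g\|_{L_{t,x}^{4/3}(I)}\lesssim\|\nabla f\|_{L_t^\infty L_x^2(I)}^2\|f\|_{L_{t,x}^4(I)}^2\|g\|_{L_{t,x}^4(I)}.
\end{equation}

For radial $f$ we also have the radial Sobolev embedding \cite{Strauss} and a weighted Strichartz estimate \cite{KTV}:
\begin{align}
\||x|^{\frac12}f\|_\infty&\lesssim\|f\|_{H^1},\label{strauss}\\
\||x|^{\frac12}e^{it\Delta}f\|_{L_t^4L_x^\infty(\R)}&\lesssim\|f\|_2.\label{rad-str}
\end{align}
We recall the proof of \eqref{rad-str}. The angular average of the kernel of $e^{it\Delta}$ has modulus $(4\pi|t|)^{-1}|\mathcal{J}_0(|x||y|/2t)|$, where $\mathcal{J}_0$ is the Bessel function. As $|\mathcal{J}_0(s)|\lesssim|s|^{-1/2}$, this is $\mathcal{O}((|t||x||y|)^{-1/2})$. The estimate follows by $TT^*$ and the Hardy--Littlewood--Sobolev inequality in time.

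\subsection{Local theory}\label{S:local}
Equations \eqref{nls} and \eqref{cubic} are locally well-posed in $H^1$ (see \cite[Chapter~4]{Cazenave}). Solutions lie in $C_tH_x^1\cap L_t^4W_x^{1,4}$ on compact intervals, preserve radial symmetry, conserve mass and energy, and continue as long as the $H^1$ norm stays bounded. (For \eqref{cubic}, the energy has no sextic term.) Since $\tfrac14|u|^4-\tfrac16|u|^6\leq\tfrac{3}{32}|u|^2$, a solution of \eqref{nls} obeys
\[
\tfrac12\|\nabla u(t)\|_2^2\leq E(u)+\tfrac3{32}M(u).
\]
It is therefore global and bounded in $H^1$, and so also in $L^p$ for $2\leq p<\infty$.

To prove Theorem~\ref{T}, it is enough to show that
\begin{equation}\label{goal}
\|u\|_{L_{t,x}^4([0,\infty))}<\infty.
\end{equation}
Indeed, Strichartz and \eqref{quintic} yield
\[
\|u\|_{L_t^4W_x^{1,4}(I)}\lesssim 1+\|F(u)\|_{L_t^{4/3}W_x^{1,4/3}(I)}\lesssim 1+\|u\|_{L_{t,x}^4(I)}^2\|u\|_{L_t^4W_x^{1,4}(I)}
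\]
for compact $I$. Given \eqref{goal}, we split $[0,\infty)$ into finitely many intervals on which $u$ is small in $L^4_{t,x}$ and obtain $F(u)\in L_t^{4/3}W_x^{1,4/3}([0,\infty))$. By Strichartz, $e^{-it\Delta}u(t)$ is then Cauchy in $H^1$ as $t\to\infty$. Negative times are handled by considering $\bar u(-t)$.

We will use some weighted bounds on the nonlinearity. With $W=|u|^2+|u|^4$, we have $|F(u)|\leq W|u|$ and $|\nabla F(u)|\lesssim W|\nabla u|$. By \eqref{strauss}, both $|x|^{1/2}W$ and $|x||F(u)|$ are $\mathcal{O}(|u|+|u|^3)$. Hence, uniformly in time,
\begin{equation}\label{weighted}
\|xF(u)\|_2+\|\langle x\rangle^{\frac12}W\|_2+\bigl\|\langle x\rangle^{\frac12}\bigl(|F(u)|+|\nabla F(u)|\bigr)\bigr\|_1\lesssim1,
\end{equation}
where the third bound follows from the second by Cauchy--Schwarz. Also, the embedding $W^{1,4}\subset L^\infty$ shows that $\|W(t)\|_\infty$ is locally integrable. Therefore
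\begin{equation}\label{F-Sigma}
F(u)\in L^1([0,T];\Sigma)\qtq{for every}T>0.
\end{equation}

\subsection{The cubic equation}
The following result is used only in Section~\ref{S:conclusion}.

\begin{theorem}[Cubic NLS below the threshold, \cite{KTV, TVZ}]\label{T:cubic}
For each $m<M(Q)$ there is $L(m)<\infty$ such that any radial datum in $L^2(\R^2)$ of mass at most $m$ generates a global solution $z$ of \eqref{cubic} with $\|z\|_{L_{t,x}^4(\R)}\leq L(m)$.
\end{theorem}

Finiteness of the norm is the main theorem of \cite{KTV}. The bound is uniform because the least mass at which uniform bounds fail is attained by a solution of infinite norm \cite[Theorems~1.13 and~7.2]{TVZ}; see also \cite[Section~2]{Dodson}.

%%%%%%%%%%%%%%%%
\section{Virial estimate for the Duhamel term}\label{S:virial}

From now on, $u$ solves \eqref{nls} with radial data obeying \eqref{mass}. We write $u=v+w$, where
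\[
v(t)=e^{it\Delta}u_0\qtq{and}w(t)=-i\int_0^te^{i(t-s)\Delta}F(u(s))\,ds.
\]
Both $v$ and $w$ are radial and bounded in $H^1$, and $w\in C([0,\infty);\Sigma)$ by \eqref{F-Sigma}.

\begin{proposition}[Virial estimate]\label{P:virial}
There is a sequence $t_n\to\infty$ such that
\[
t_n^{-1}\|J(t_n)w(t_n)\|_2\to0.
\]
\end{proposition}

\begin{proof}
All errors will be bounded by $\delta(t):=\|\langle x\rangle^{1/2}v(t)\|_\infty$. We have $\delta\in L^4(\R)$, by \eqref{rad-str} and the bound $\|v\|_{L_t^4L_x^\infty}\lesssim\|v\|_{L_t^4W_x^{1,4}}\lesssim\|u_0\|_{H^1}$. Thus
\begin{equation}\label{delta}
\int_1^\infty\delta(t)\,\frac{dt}{t}<\infty.
\end{equation}

\emph{The virial identities.} Write $F=F(u)$ and $\Lambda=x\cdot\nabla+1$, and set
\[
V(t)=\|xw\|_2^2,\qquad A(t)=\Im\int\bar w\,x\cdot\nabla w\,dx.
\]
These functions are locally absolutely continuous, and for almost every $t$,
\begin{equation}\label{virial}
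V'=4A+2\Im\langle xw,xF\rangle,\qquad A'=2\|\nabla w\|_2^2+2\Re\int\bar F\,\Lambda w\,dx.
\end{equation}
To see this, regard $(i\partial_t+\Delta)w=F$, $w(0)=0$ as a linear problem. For smooth, compactly supported $F$, the identities follow by integration by parts. In time-integrated form, each term is continuous with respect to $F\in L^1([0,T];\Sigma)$, so density and \eqref{F-Sigma} give the general case.

By \eqref{virial} and \eqref{weighted} we have $|V'|\lesssim V^{1/2}$. Since $V(0)=0$, it follows that $\|xw(t)\|_2\lesssim t$. Next, $\Im(\bar wF)=(|u|^4-|u|^2)\Im(\bar wv)$, and so
\begin{equation}\label{V'}
|V'-4A|\leq2\|xw\|_2\,\||x|^{\frac12}W\|_2\,\||x|^{\frac12}v\|_\infty\lesssim t\,\delta(t).
\end{equation}

In the formula for $A'$ we substitute $w=u-v$ and integrate by parts, which is justified by \eqref{weighted}. This gives
\[
2\Re\int\bar F\,\Lambda u\,dx=-\|u\|_4^4+\tfrac43\|u\|_6^6
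\]
and
\[
\Bigl|\int\bar F\,\Lambda v\,dx\Bigr|=\Bigl|\int\overline{\Lambda F}\,v\,dx\Bigr|\leq\delta(t)\,\bigl\|\langle x\rangle^{\frac12}(|F|+|\nabla F|)\bigr\|_1\lesssim\delta(t).
\]
Hence
\begin{equation}\label{A'}
A'=2\|\nabla w\|_2^2-\|u\|_4^4+\tfrac43\|u\|_6^6+\mathcal{O}(\delta).
\end{equation}

For $t\geq1$ define
\[
\Phi(t)=\frac At-\frac V{4t^2}\qtq{and}K(t)=\frac{\|J(t)w\|_2^2}{4t^2}.
\]
Expanding the square shows that $K=\|\nabla w\|_2^2-\Phi$. In particular, $\Phi\leq\|\nabla w\|_2^2$ is bounded above. By \eqref{V'} and \eqref{A'},
\begin{equation}\label{Phi'}
t\Phi'=A'-\frac At-\frac{V'}{4t}+\frac V{2t^2}=2K-\|u\|_4^4+\tfrac43\|u\|_6^6+\mathcal{O}(\delta).
\end{equation}

\emph{Positivity.} The mass of $w$ may exceed $M(Q)$, so we apply \eqref{GN} instead to $h=\max\{|w|-\delta,0\}$. As $|v|\leq\delta$, we have
\[
0\leq h\leq|u|\leq h+2\delta.
\]
Thus $M(h)\leq M(Q)$ and $|u|^4\leq h^4+8\delta|u|^3$. Moreover, by \eqref{J},
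\[
|\nabla h|\leq\bigl|\nabla|w|\bigr|\leq\bigl|\nabla(e^{-i|x|^2/4t}w)\bigr|=\tfrac1{2t}|J(t)w|.
\]
Therefore \eqref{GN} yields
\begin{equation}\label{coercive}
\|u\|_4^4\leq\|h\|_4^4+8\delta\|u\|_3^3\leq2K+\mathcal{O}(\delta).
\end{equation}

Together, \eqref{Phi'} and \eqref{coercive} give
\[
\bigl|2K-\|u\|_4^4\bigr|+\|u\|_6^6\leq t\Phi'+\mathcal{O}(\delta).
\]
We divide by $t$ and integrate. By \eqref{delta} and the upper bound on $\Phi$,
\[
\int_1^\infty\Bigl\{\bigl|2K(t)-\|u(t)\|_4^4\bigr|+\|u(t)\|_6^6\Bigr\}\,\frac{dt}t<\infty.
\]
The expression in braces must therefore tend to zero along some sequence $t_n\to\infty$. Since $\|u\|_4^4\leq\|u\|_2\|u\|_6^3$, we conclude that $K(t_n)\to0$.
\end{proof}

%%%%%%%%%%%%%%%%
\section{Radiation of kinetic energy}\label{S:radiation}

We next show that at the times $t_n$ of Proposition~\ref{P:virial}, a single free wave accounts for all of the kinetic energy.

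\begin{proposition}[Radiation]\label{P:radiation}
There is $\psi\in H^1_{\text{rad}}$ such that, along a subsequence, the functions $r_n=u(t_n)-e^{it_n\Delta}\psi$ satisfy
\[
\lim_{n\to\infty}\|\nabla r_n\|_2=0\qtq{and}\lim_{n\to\infty}M(r_n)<M(Q).
\]
\end{proposition}

We work with
\[
f(t)=e^{-it\Delta}w(t)=e^{-it\Delta}u(t)-u_0.
\]
This function is radial and bounded in $H^1$. By \eqref{F-Sigma} it is locally absolutely continuous with values in $\Sigma$, and $f'=-ie^{-it\Delta}F(u)$.

\begin{lemma}\label{L:test}
For radial $\phi\in\Sigma$ and $1\leq T\leq T'$,
\[
|\langle\nabla f(T')-\nabla f(T),\nabla\phi\rangle|\lesssim T^{-1}\|x\phi\|_2+T^{-\frac14}\|\phi\|_2,
\]
with a constant independent of $\phi$, $T$, and $T'$.
\end{lemma}

\begin{proof}
Set
\[
B(t)=\bigl\langle\nabla f(t),\nabla\phi+\tfrac{ix}{2t}\phi\bigr\rangle.
\]
For $t\geq T$, this differs from $\langle\nabla f(t),\nabla\phi\rangle$ by $\mathcal{O}(T^{-1}\|x\phi\|_2)$, so it suffices to estimate $B(T')-B(T)$. By \eqref{J},
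\[
e^{it\Delta}\bigl(\nabla\phi+\tfrac{ix}{2t}\phi\bigr)=\bigl(\nabla+\tfrac i{2t}J(t)\bigr)e^{it\Delta}\phi=\tfrac{ix}{2t}e^{it\Delta}\phi.
\]
Consequently,
\[
B'(t)=\bigl\langle-i\nabla F(u),\tfrac{ix}{2t}e^{it\Delta}\phi\bigr\rangle-\bigl\langle\nabla f,\tfrac{ix}{2t^2}\phi\bigr\rangle.
\]
As $\||x|^{1/2}\nabla F(u)\|_1\lesssim1$ by \eqref{weighted}, we obtain
\[
|B'(t)|\lesssim t^{-1}\||x|^{\frac12}e^{it\Delta}\phi\|_\infty+t^{-2}\|x\phi\|_2.
\]
Now integrate over $[T,T']$, using H\"older's inequality and \eqref{rad-str} for the first term.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:radiation}]
Pass to a subsequence along which $f(t_n)\rightharpoonup f_+$ weakly in $H^1$. Apply Lemma~\ref{L:test} with $\phi=f(t_n)$, $T=t_n$, and $T'=t_k$, and let $k\to\infty$. Since $\|xf(t_n)\|_2=\|J(t_n)w(t_n)\|_2$, we get
\[
|\langle\nabla f_+-\nabla f(t_n),\nabla f(t_n)\rangle|\lesssim t_n^{-1}\|J(t_n)w(t_n)\|_2+t_n^{-\frac14},
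\]
which tends to zero by Proposition~\ref{P:virial}. By weak convergence, $\langle\nabla f_+-\nabla f(t_n),\nabla f_+\rangle$ tends to zero as well. Subtracting, we find that $\nabla f(t_n)\to\nabla f_+$ in $L^2$.

Let $\psi=u_0+f_+$. Then $r_n=e^{it_n\Delta}[f(t_n)-f_+]$, so that $\|\nabla r_n\|_2\to0$. Since $e^{-it_n\Delta}u(t_n)\rightharpoonup\psi$ in $L^2$, we also have
\[
M(r_n)\to M(u_0)-M(\psi).
\]
If $\psi\neq0$, this limit is less than $M(Q)$ by \eqref{mass}. If $\psi=0$, then $\|\nabla u(t_n)\|_2\to0$, and hence $E(u)=\lim E(u(t_n))=0$ by Gagliardo--Nirenberg. In this case \eqref{positive} forces $u_0=0$, and the limit is zero.
\end{proof}

%%%%%%%%%%%%%%%%
\section{Proof of the main result}\label{S:conclusion}

\begin{proof}[Proof of Theorem~\ref{T}]
By Section~\ref{S:local}, we need only prove \eqref{goal}. Take $\psi$ and $r_n$ from Proposition~\ref{P:radiation}. After discarding finitely many terms, we have $M(r_n)\leq m$ for some $m<M(Q)$. Let $z_n$ solve \eqref{cubic} with the radial datum $z_n(t_n)=r_n$. Theorem~\ref{T:cubic} gives
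\[
\|z_n\|_{L_{t,x}^4(\R)}\leq L:=L(m).
\]
By \eqref{GN} and conservation of mass and energy for \eqref{cubic},
\begin{equation}\label{small-gradient}
\bigl(1-\tfrac m{M(Q)}\bigr)\|\nabla z_n\|_{L_t^\infty L_x^2(\R)}^2\leq\|\nabla r_n\|_2^2\to0.
\end{equation}

The difference $y_n=u-z_n$ is thus bounded in $L_t^\infty H_x^1$, uniformly in $n$. It satisfies $y_n(t_n)=e^{it_n\Delta}\psi$ and
\[
|(i\partial_t+\Delta)y_n|=\bigl|F(z_n+y_n)+|z_n|^2z_n\bigr|\lesssim|z_n|^2|y_n|+|y_n|^3+|y_n|^5+|z_n|^5.
\]
Let $Y(T)=\|y_n\|_{L_{t,x}^4([t_n,T])}$, which is continuous and nondecreasing in $T$, with $Y(t_n)=0$. By Strichartz and \eqref{quintic}, there is $C$ independent of $n$ and $T$ such that
\begin{equation}\label{bootstrap}
Y(T)\leq\eps_n+C\||z_n|^2y_n\|_{L_{t,x}^{4/3}([t_n,T])}+CY(T)^3,
\end{equation}
where
\[
\eps_n=\|e^{it\Delta}\psi\|_{L_{t,x}^4([t_n,\infty))}+CL^3\|\nabla z_n\|_{L_t^\infty L_x^2(\R)}^2.
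\]
Here $\eps_n\to0$, by \eqref{small-gradient} and the fact that $e^{it\Delta}\psi\in L_{t,x}^4(\R)$.

Split $[t_n,\infty)$ into consecutive intervals $I_j$, with left endpoints $s_j$, such that $C\|z_n\|_{L_{t,x}^4(I_j)}^2\leq\frac14$. Their number can be bounded in terms of $C$ and $L$. If $T\in\overline{I_j}$ and $CY(T)^2\leq\frac14$, then \eqref{bootstrap} and H\"older's inequality give
\[
Y(T)\leq\eps_n+CL^2Y(s_j)+\tfrac12Y(T),\qtq{that is,}Y(T)\leq2\eps_n+2CL^2Y(s_j).
\]
By induction on $j$, there is $C'=C'(C,L)$ such that for every $T\geq t_n$,
\[
CY(T)^2\leq\tfrac14\quad\Longrightarrow\quad Y(T)\leq C'\eps_n.
\]

Fix $n$ so large that $C(C'\eps_n)^2<\frac14$. By continuity, $CY(T)^2$ never reaches $\frac14$, and therefore
\[
\|u\|_{L_{t,x}^4([t_n,\infty))}\leq L+C'\eps_n.
\]
The norm over $[0,t_n]$ is finite because $u$ is bounded in $H^1$. This proves \eqref{goal}, and with it the theorem.
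\end{proof}

\begin{thebibliography}{99}

\bibitem{CarlesSparber} R. Carles and C. Sparber, \emph{Orbital stability versus scattering in the cubic-quintic Schr\"odinger equation.} Rev. Math. Phys. \textbf{33} (2021), 2150004.

\bibitem{Cazenave} T. Cazenave, \emph{Semilinear Schr\"odinger Equations.} Courant Lecture Notes in Mathematics \textbf{10}, Amer. Math. Soc., Providence, RI, 2003.

\bibitem{Cheng} X. Cheng, \emph{Scattering for the mass super-critical perturbations of the mass critical nonlinear Schr\"odinger equations.} Illinois J. Math. \textbf{64} (2020), 21--48.

\bibitem{Dodson} B. Dodson, \emph{Global well-posedness and scattering for the mass critical nonlinear Schr\"odinger equation with mass below the mass of the ground state.} Adv. Math. \textbf{285} (2015), 1589--1618.

\bibitem{DodsonBesov} B. Dodson, \emph{Scattering for the defocusing, cubic nonlinear Schr\"odinger equation with initial data in a critical space.} {\tt arXiv:2110.06987}.

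\bibitem{GinibreVelo} J. Ginibre and G. Velo, \emph{On a class of nonlinear Schr\"odinger equations. II. Scattering theory, general case.} J. Funct. Anal. \textbf{32} (1979), 33--71.

\bibitem{Graf} G. M. Graf, \emph{Asymptotic completeness for $N$-body short-range quantum systems: a new proof.} Comm. Math. Phys. \textbf{132} (1990), 73--101.

\bibitem{KTV} R. Killip, T. Tao, and M. Visan, \emph{The cubic nonlinear Schr\"odinger equation in two dimensions with radial data.} J. Eur. Math. Soc. \textbf{11} (2009), 1203--1258.

\bibitem{Murphy} J. Murphy, \emph{Threshold scattering for the 2d radial cubic-quintic NLS.} Comm. Partial Differential Equations \textbf{46} (2021), 2213--2234.

\bibitem{Nakanishi} K. Nakanishi, \emph{Energy scattering for nonlinear Klein--Gordon and Schr\"odinger equations in spatial dimensions 1 and 2.} J. Funct. Anal. \textbf{169} (1999), 201--225.

\bibitem{ShenWu} J. Shen and Y. Wu, \emph{Scattering for defocusing mass sub-critical NLS.} {\tt arXiv:2310.14688}.

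\bibitem{Strauss} W. A. Strauss, \emph{Existence of solitary waves in higher dimensions.} Comm. Math. Phys. \textbf{55} (1977), 149--162.

\bibitem{Tao} T. Tao, \emph{On the asymptotic behavior of large radial data for a focusing non-linear Schr\"odinger equation.} Dyn. Partial Differ. Equ. \textbf{1} (2004), 1--48.

\bibitem{TVZ} T. Tao, M. Visan, and X. Zhang, \emph{Minimal-mass blowup solutions of the mass-critical NLS.} Forum Math. \textbf{20} (2008), 881--919.

\bibitem{TsutsumiYajima} Y. Tsutsumi and K. Yajima, \emph{The asymptotic behavior of nonlinear Schr\"odinger equations.} Bull. Amer. Math. Soc. (N.S.) \textbf{11} (1984), 186--188.

\bibitem{Weinstein} M. Weinstein, \emph{Nonlinear Schr\"odinger equations and sharp interpolation estimates.} Comm. Math. Phys. \textbf{87} (1983), 567--576.

\bibitem{YZL} B. Yang, L. Zhang, and B. Liu, \emph{Nonradial threshold scattering for the planar cubic--quintic NLS.} Preprint {\tt arXiv:2611.23741}.

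\end{thebibliography}
\end{document}
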